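\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\env}{C^*_{env}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the Laurie--Power theorem\\[4pt]
on C*-envelopes of limit spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{abstract}
A short proof is given that the limit of an essentially unital contractive
regular system of digraph spaces has an AF C*-envelope, with an explicit
direct system. The argument uses a graph Laplacian and the sequence algebra,
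and it requires no telescoping.
\end{abstract}
\vspace{.2in}

Direct systems
\[
A_1 \stackrel{\phi_1}{\longrightarrow} A_2
\stackrel{\phi_2}{\longrightarrow} A_3 \longrightarrow \cdots \qquad A
\]
of digraph algebras, or digraph spaces, have limits whose C*-envelopes are not
evident when the maps fail to be star-extendible. Hopenwasser and Laurie
\cite{HL} determined the envelope for compression embeddings of upper
triangular matrix algebras. Laurie and Power \cite[Theorem 15]{LP} then treated
all essentially unital contractive regular systems. They showed that the
envelope is AF, and they gave a description of the \v{S}ilov ideal which they
attribute to Davidson. We know of no other proof in this generality.

The proof in \cite{LP} has two long steps. In the first, contractive regular
maps are shown to be sums of compressions, by extracting cycles from the digraph
and comparing the exact norms of a twisted cycle matrix and its truncation. In
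the second, the system is telescoped, star homomorphisms between the generated
C*-algebras are built by counting multiplicities, and the resulting diagrams are
shown to commute.

Here we prove the full theorem without either construction. The analysis of
cycles is replaced by the classical fact that the Laplacian of a connected graph
annihilates only the constants. The same Laplacian supplies the elements that
detect the \v{S}ilov ideal, which are used in \cite{LP} without being
constructed. The second step disappears once $A$ is placed in the algebra of
bounded sequences of matrices modulo null sequences. There the generated
C*-algebras are nested from the outset, and a single norm identity computes them.

Several of the ingredients have a history. The sequence algebra is the standard
setting for generalized inductive limits \cite{BK}. Nested generated algebras
also appear in \cite{HL}, in a representation that requires each embedding to
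have the identity map as a summand. Lemma \ref{lap}(a) is a close relative of
the description of pure states of graph operator systems by Connes and van
Suijlekom \cite{CS} and by D'Andrea, Landi and Lizzi \cite{DLL}. The plan of
testing an ideal on one summand at a finite stage comes from \cite{HL} and
\cite{LP}, and the test elements are peaking operators in the sense of Arveson
\cite{Arv3}. No result of these papers is assumed. Beyond elementary C*-algebra
theory we quote only one theorem of Hamana and one lemma of Bratteli, both of
which are also used in \cite{LP}.

Section 1 deals with a single map between digraph spaces. Section 2 passes to
the limit and ends with the main theorem and an example.

\section*{1. Contractive regular maps and compressions}

A digraph on a finite set $V$ will mean a set $G \subseteq V \times V$ which
contains the diagonal. Write $M_V$ for the complex matrices indexed by $V$, with
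standard matrix units $e_{ij}$. The {\it digraph space} $A(G)$ is the span of
$\{e_{ij} : (i,j) \in G\}$. For $Q \subseteq V$ let $\chi_Q \in \IC^V$ be the
indicator vector of $Q$, and let $a_Q \in M_Q$ be the principal submatrix of $a$
indexed by $Q$.

\begin{definition}
A linear map $\phi : A(G) \to A(H)$ is a {\it regular bimodule map} if
\begin{enumerate}
\item[(i)] each $\phi(e_{ij})$ is an orthogonal sum of matrix units, that is,
a $0$--$1$ matrix with at most one $1$ in each row and each column;
\item[(ii)] for diagonal $c,d$ and any $a \in A(G)$, the matrix $\phi(c)$ is
diagonal and $\phi(cad) = \phi(c)\phi(a)\phi(d)$.
\end{enumerate}
\end{definition}

For such a map the $p_i = \phi(e_{ii})$ are mutually orthogonal diagonal
projections and $\phi(e_{ij}) = p_i\phi(e_{ij})p_j$. Hence $\phi$ preserves
orthogonal sums of matrix units, and so the regular bimodule maps are closed
under composition.

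\begin{definition}
Let $Q \subseteq V$ be nonempty. A set $E \subseteq G \cap (Q \times Q)$
{\it connects} $Q$ if the graph $(Q,E)$ is connected when directions are ignored,
and $Q$ is {\it connected} if there is such an $E$. A map
$\phi : A(G) \to A(H)$ is of {\it compression type} if, after reordering the
vertices of $H$,
\[
\phi(a) = a_{Q_1} \oplus \dots \oplus a_{Q_r} \oplus 0 \qquad (a \in A(G))
\]
for connected sets $Q_1,\dots,Q_r$. We allow repetitions, $r=0$, and an absent
zero block. The sets $Q_s$ are said to {\it occur} in $\phi$.
\end{definition}

The blocks here cannot be split further, so the sets $Q_s$ and their
multiplicities are determined by $\phi$.

\begin{lemma}\label{lap}
Suppose that $E$ connects $Q$.
\begin{enumerate}
\item[(a)] Let $\omega$ be a positive functional on $M_V$ with
$\omega(e_{ii}) = \chi_Q(i)$ for $i \in V$ and $\omega(e_{ij}) = 1$ for
$(i,j) \in E$. Then $\omega(e_{ij}) = 1$ for all $i,j \in Q$.
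\item[(b)] There is $a \in A(G)$ such that $\|a_Q\| \ge 1$, while $\|a_R\| < 1$
for every $R \subseteq V$ that does not contain $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the element
\[
b = \sum_{(i,j) \in E} (e_{ii} + e_{jj} - 2e_{ij}) + \sum_{i \notin Q} e_{ii}
\]
of $A(G)$. Its real part $h = (b+b^*)/2$ satisfies
\[
\langle h\xi,\xi\rangle
= \sum_{(i,j) \in E} |\xi_i - \xi_j|^2 + \sum_{i \notin Q} |\xi_i|^2 ,
\]
so $h \ge 0$ and $\ker h = \IC\chi_Q$.

(a) We have $\omega(b) = 0$ and so $\omega(h) = 0$. Thus, when $\omega$ is
written as a sum of functionals $\langle\,\cdot\,\xi,\xi\rangle$, each $\xi$ is a
multiple of $\chi_Q$. It follows that $\omega(e_{ij}) = \omega(e_{ii}) = 1$ for
$i,j \in Q$.

(b) Put $a = 1 - tb$ with $t>0$. Since $\langle b\chi_Q,\chi_Q\rangle = 0$ we
have $\|a_Q\| \ge 1$. For each of the finitely many $R$ not containing $Q$ the
matrix $h_R$ is positive definite, and so
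$a_R^*a_R = 1 - 2th_R + t^2b_R^*b_R$ has norm less than $1$ for all small $t$.
\end{proof}

The next statement is the substantial half of \cite[Theorem 5]{LP}.

\begin{theorem}\label{comp}
Every contractive regular bimodule map $\phi : A(G) \to A(H)$ is of compression
type. In particular it is completely contractive.
\end{theorem}

\begin{proof}
Give a vertex $x$ of $H$ the label $i$ if $(p_i)_{xx} = 1$. A vertex has at most
one label, and the rows and columns of $\phi(a)$ at unlabelled vertices vanish.
Join $x$ and $y$ if $\phi(e_{ij})_{xy} = 1$ for some $(i,j) \in G$; this forces
$x$ to have label $i$ and $y$ to have label $j$. We obtain an undirected graph on
the labelled vertices, and every $\phi(a)$ is block diagonal with respect to its
components.

Fix a component. Among its connected subsets in which no label is repeated choose
a maximal one, $C = \{x_i : i \in Q\}$, where $x_i$ has label $i$. The functional
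\[
\omega(a) = \langle \phi(a)\chi_C,\chi_C\rangle
\]
satisfies $\|\omega\| \le |C| = \omega(1)$, so a Hahn--Banach extension of it to
$M_V$ is positive. For $(i,j) \in G$ the number $\omega(e_{ij})$ equals
$\phi(e_{ij})_{x_ix_j}$ if $i,j \in Q$, and is zero otherwise. Since $C$ is
connected, the edges with $\omega(e_{ij}) = 1$ connect $Q$. Lemma \ref{lap}(a)
now gives
\begin{equation}\label{full}
\phi(e_{ij})_{x_ix_j} = 1 \qquad \text{for all } (i,j) \in G \cap (Q \times Q).
\end{equation}
In other words, $\phi(a)_C$ is a copy of $a_Q$.

It remains to see that $C$ is the whole component. If not, some $y \notin C$ is
joined to some $x_i$, and by maximality the label $j$ of $y$ lies in $Q$. By
(\ref{full}), either $\phi(e_{ij})$ has a $1$ at both $(x_i,y)$ and $(x_i,x_j)$,
or $\phi(e_{ji})$ has a $1$ at both $(y,x_i)$ and $(x_j,x_i)$. Regularity
excludes both.
\end{proof}

We also need the following elementary fact, which is
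\cite[Proposition 7]{LP} with essentially the same proof.

\begin{lemma}\label{gen}
If $\cq$ is a family of distinct connected sets, then the elements
$\bigoplus_{Q \in \cq} a_Q$, for $a \in A(G)$, generate the C*-algebra
$\bigoplus_{Q \in \cq} M_Q$.
\end{lemma}

\begin{proof}
Let $D$ be the C*-algebra they generate. The coordinate map $D \to M_Q$ is onto,
as one sees by multiplying matrix units and their adjoints along paths in $Q$. It
annihilates the image of $e_{ii}$ exactly when $i \notin Q$. So the coordinate
maps have distinct maximal ideals as kernels, and the Chinese remainder theorem
applies.
\end{proof}

\section*{2. Limits of contractive regular systems}

Let $\{A_k,\phi_k\}$ be a {\it contractive regular system}. Thus each
$A_k \subseteq M_{V_k}$ is a digraph space, with its matrix units fixed, and each
$\phi_k : A_k \to A_{k+1}$ is a contractive regular bimodule map. Theorem
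\ref{comp} applies to all the compositions
$\phi_{k,l} = \phi_{l-1} \circ \dots \circ \phi_k$, for $l>k$. The limit space
$A$ is obtained from the algebraic direct limit by giving a matrix $(a_{st})$
over $A_k$ the seminorm $\lim_l \|(\phi_{k,l}(a_{st}))\|$, dividing out the null
space, and completing.

Let
\[
\cm = \prod_l M_{V_l} \Big/ \bigoplus_l M_{V_l}
\]
be the C*-algebra of bounded sequences modulo null sequences. For $a \in A_k$ let
$\iota_k(a) \in \cm$ be the class of $(\phi_{k,l}(a))_{l>k}$, so that
$\iota_k = \iota_{k+1} \circ \phi_k$. At every matrix level the norm in $\cm$ is
the upper limit of the coordinate norms. Hence we have the completely isometric
identification
\[
A = \overline{\textstyle\bigcup_k \iota_k(A_k)} \subseteq \cm .
\]
Put $B_k = C^*(\iota_k(A_k))$ and $B = C^*(A)$. The algebras $B_k$ increase and
their union is dense in $B$. Let $\cq_k$ be the family of sets that occur in
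$\phi_{k,l}$ for infinitely many $l$.

\begin{proposition}\label{af}
The correspondence $\iota_k(a) \mapsto \bigoplus_{Q \in \cq_k} a_Q$ extends to a
star isomorphism of $B_k$ onto $\bigoplus_{Q \in \cq_k} M_Q$. In particular $B$
is AF.
\end{proposition}

\begin{proof}
Let $\mathbf a$ be a finite tuple in $A_k$ and let $f$ be a noncommutative star
polynomial without constant term. By Theorem \ref{comp}, and because $V_k$ has
only finitely many subsets,
\[
\|f(\iota_k(\mathbf a))\|
= \limsup_l \ \max_{Q \text{ occurs in } \phi_{k,l}} \|f(\mathbf a_Q)\|
= \max_{Q \in \cq_k} \|f(\mathbf a_Q)\| ,
\]
where an empty maximum is zero. So the correspondence extends to a well defined
isometric star homomorphism, and this is onto by Lemma \ref{gen}.
\end{proof}

From now on we regard the algebras $M_Q$, for $Q \in \cq_k$, as the summands of
$B_k$.

\begin{definition}
The system is {\it essentially unital} if the sequence $\iota_k(1)$ converges in
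norm.
\end{definition}

By Proposition \ref{af}, $\iota_k(1)$ is the unit of $B_k$. These projections
increase, so the condition says that they are eventually constant, and then $A$
contains a unit for $B$. The condition holds for a subsystem if and only if it
holds for the whole system, so it agrees with \cite[Definition 13]{LP}.

We recall the two results to be quoted. Ideals are closed and two-sided.
Following Arveson \cite{Arv}, an ideal $I$ of $B = C^*(A)$ is a {\it boundary
ideal} if $B \to B/I$ is completely isometric on $A$. Hamana's theorem \cite{Ham}
states that, when $A$ contains the unit of $B$, there is a largest boundary
ideal, the {\it \v{S}ilov ideal}, and that the quotient of $B$ by it is
$\env(A)$. Bratteli's lemma \cite[Lemma 3.1]{Bra} states that if $B$ is the
closure of an increasing union of finite-dimensional C*-algebras $B_k$, then each
ideal $I$ of $B$ is the closure of $\bigcup_k (I \cap B_k)$.

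\subsection*{The \v{S}ilov ideal and the system for $\env(A)$}

Call a summand $M_Q$ of $B_k$ {\it maximal} if $Q$ is contained in no other
member of $\cq_k$. Let $N_k$ be the sum of the remaining summands, and put
\[
J_k = B_k \cap \bigcap_{l>k} N_l , \qquad
J = \overline{\textstyle\bigcup_k J_k} .
\]
Then $J_k$ is an ideal of $B_k$. It is the sum of those summands which have no
partial embedding into a maximal summand of any $B_l$ with $l>k$. Since
$J_k \subseteq J_{k+1}$, the space $J$ is an ideal of $B$, namely the ideal
generated by all such summands.

\begin{proposition}\label{silov}
The ideal $J$ is a boundary ideal. If $I$ is any ideal for which $B \to B/I$ is
isometric on $A$, then $I \cap B_k \subseteq J_k$ for all $k$, and
$I \subseteq J$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be $n \times n$ matrices over $\iota_k(A_k)$ and $J_k$
respectively, and view both over $B_{k+1}$. The entries of $x$ lie in
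$\iota_{k+1}(A_{k+1})$, so each coordinate of $x$ is a compression of its
coordinate in some maximal summand. Thus $x$ attains its norm in a maximal
summand, and there $y$ vanishes. Hence $\|x+y\| \ge \|x\|$. By density this holds
for all matrices $x$ over $A$ and $y$ over $J$, and so $J$ is a boundary ideal.

Suppose that $I$ contains a maximal summand $M_Q$ of some $B_l$. Choose
$a \in A_l$ for $Q$ as in Lemma \ref{lap}(b). No other member of $\cq_l$ contains
$Q$, so
\[
\|\iota_l(a) + I\| \le \max_{R \in \cq_l,\ R \ne Q} \|a_R\| < 1
\le \|\iota_l(a)\| ,
\]
contrary to hypothesis. Therefore $I \cap B_l \subseteq N_l$ for every $l$. This
gives $I \cap B_k \subseteq J_k$ for every $k$, and $I \subseteq J$ by Bratteli's
lemma.
\end{proof}

The argument is now complete, but to recover the wording of \cite{LP} we note
what it says for telescoped systems. A subsystem $\ca_k = A_{n_k}$,
$\alpha_k = \phi_{n_k,n_{k+1}}$, is {\it telescoped} if for each $k$ the same
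sets occur in all the maps $\phi_{n_k,n_l}$ with $l>k$. Such subsystems exist: on
choosing $n_k$, keep an infinite set of the remaining indices $m>n_k$ for which
the maps $\phi_{n_k,m}$ have the same family of sets, and take $n_{k+1}$ from it.

Form $\iota_k$, $B_k$ and $\cq_k$ for a telescoped subsystem, which again has
limit $A$. Then $\cq_k$ consists of the sets occurring in $\alpha_k$. By Lemma
\ref{gen} and Proposition \ref{af}, the correspondence
$\alpha_k(a) \mapsto \iota_k(a)$ identifies $C^*(\alpha_k(\ca_k))$ with $B_k$,
summand by summand. Since $\iota_k(a) = \iota_{k+1}(\alpha_k(a))$, the inclusion
$B_k \subseteq B_{k+1}$ becomes the unique star homomorphism $\psi_k$ that agrees
with $\alpha_{k+1}$ on $\alpha_k(\ca_k)$. Thus in this case
\begin{equation}\label{tel}
B = \varinjlim \big(C^*(\alpha_k(\ca_k)),\psi_k\big),
\end{equation}
which is the algebra used in \cite{LP}.

\begin{theorem}[Laurie and Power]\label{main}
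Suppose that a contractive regular system of digraph spaces is essentially unital
and has limit $A$.
\begin{enumerate}
\item[(i)] $A$ embeds completely isometrically as a unital subspace of the AF
C*-algebra $B$.
\item[(ii)] The C*-envelope of $A$ is AF.
\item[(iii)] $\env(A) = B/J = \varinjlim B_k/J_k$, where $J$ is generated by the
summands of the algebras $B_k$ that have no partial embedding into a maximal
summand at any later stage. In particular this holds with
$B_k = C^*(\alpha_k(\ca_k))$ and $B$ as in (\ref{tel}), for any telescoped
subsystem.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{af} and essential unitality give (i). By Proposition
\ref{silov}, $J$ is the \v{S}ilov ideal, and so $\env(A) = B/J$. Taking $I=J$ in
the same proposition gives $J \cap B_k = J_k$. Hence $B/J$ is the closure of the
increasing union of the finite-dimensional algebras $B_k/J_k$. This proves (ii)
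and (iii), the last assertion being the case in which the system is itself
telescoped.
\end{proof}

\noindent{\bf Remark.} The Bratteli diagram can be read from the given maps. For
$R \in \cq_{k+1}$, the coordinate of $\iota_k(a)$ in $M_R$ is $\phi_k(a)_R$. The
map $a \mapsto \phi_k(a)_R$ is of compression type. Each set $Q$ occurring in it
occurs in $\phi_{k,l}$ whenever $R$ occurs in $\phi_{k+1,l}$, and so belongs to
$\cq_k$. The number of edges from $Q$ to $R$ in the diagram of $B$ is therefore
the number of times that $Q$ occurs in this map. For the diagram of $\env(A)$,
delete each vertex from which no path leads to a maximal vertex at a later level.

\begin{example}
The system $T_3 \to T_5 \to T_9 \to \cdots$ of upper triangular matrix algebras
in \cite[Example 16]{LP} has the maps
\[
\phi_k(a) = a_{\{2\}} \oplus a_{P_k} \oplus a_{P_k}, \qquad
P_k = \{2,\dots,2^k+1\}.
\]
Here $\phi_k(a)_{\{2\}} = a_{\{2\}}$ and
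$\phi_k(a)_{P_{k+1}} = a_{P_k} \oplus a_{P_k}$. It follows that
$\cq_k = \{\{2\},P_k\}$ and $B_k = \IC \oplus M_{2^k}$. The vertex $\{2\}$ is not
maximal and leads only to $\{2\}$. So $J_k = \IC \oplus 0$, and the envelope is
the UHF algebra of type $2^\infty$.
\end{example}

\subsection*{Final remarks}

Essential unitality was needed only to put the unit in $A$ and to apply Hamana's
theorem. For every contractive regular system, Propositions \ref{af} and
\ref{silov} show that $B$ is AF and that $J$ is its largest boundary ideal.

Proposition \ref{silov} also shows that a quotient map of $B$ which is isometric
on $A$ is completely isometric on $A$. For compression limits of upper triangular
matrix algebras this is already visible in \cite{HL}, where the upper right
corner matrix unit does the work of Lemma \ref{lap}(b).

\begin{thebibliography}{9}

\bibitem{Arv} W. B. Arveson, Subalgebras of C*-algebras,
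{\it Acta Math.} 123 (1969), 141--224.

\bibitem{Arv3} W. B. Arveson, The noncommutative Choquet boundary III: operator
systems in matrix algebras, arXiv:0810.4343.

\bibitem{BK} B. Blackadar and E. Kirchberg, Generalized inductive limits of
finite-dimensional C*-algebras, {\it Math. Ann.} 307 (1997), 343--380.

\bibitem{Bra} O. Bratteli, Inductive limits of finite dimensional C*-algebras,
{\it Trans. Amer. Math. Soc.} 171 (1972), 195--234.

\bibitem{CS} A. Connes and W. D. van Suijlekom, Tolerance relations and operator
systems, arXiv:2111.02903.

\bibitem{DLL} F. D'Andrea, G. Landi and F. Lizzi, Tolerance relations and
quantization, arXiv:2112.09698.

\bibitem{Ham} M. Hamana, Injective envelopes of operator systems,
{\it Publ. Res. Inst. Math. Sci.} 15 (1979), 773--785.

\bibitem{HL} A. Hopenwasser and C. Laurie, Compression limit algebras,
arXiv:funct-an/9212003.

\bibitem{LP} C. Laurie and S. C. Power, On the C*-envelope of approximately
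finite-dimensional operator algebras, {\it Math. Scand.} 80 (1997), 107--124.
Results are cited by their numbers in arXiv:funct-an/9506001.

\end{thebibliography}

\end{document}
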